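\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\PPP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Polytopes of Maximal Volume Product: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander, Fradelizi and Zvavitch proved that the volume product has a maximum
among the polytopes in $\RR^n$ with at most $m$ vertices, and that every
maximizer is simplicial and has exactly $m$ vertices. We give a short proof
which uses Jensen's inequality and moves a single point. It needs no estimate
on the motion of the Santal\'o point and no description of the faces of the
polar body. The same tools also recover the known maximizers in the plane and
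among polytopes with $n+2$ vertices.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\langle x,y\rangle$ is the scalar product of $\RR^n$ and $|x|$ is
the Euclidean norm. For a convex set $A$, the symbol $|A|$ stands for its
volume inside its affine hull. Convex hull and interior are written $\conv$ and
$\inte$, and $t_+=\max(t,0)$. Convex bodies are compact convex sets with
interior points. A polytope is \emph{simplicial} when each of its facets is a
simplex. The classical facts that we use can be found in \cite{Sc}.

A convex body $K$ has support function $h_K(y)=\max_{x\in K}\langle x,y\rangle$,
and its polar body about $z\in\inte(K)$ is
$$
K^z=z+\{y\in\RR^n : h_K(y)-\langle z,y\rangle\le 1\}.
$$
For $z=0$ we write $K^\circ$. The function $z\mapsto|K^z|$ has exactly one
minimum point $s(K)$, the \emph{Santal\'o point} \cite{S}, and the affine
invariant
$$
\PP(K)=|K|\,|K^{s(K)}|
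$$
is called the \emph{volume product}.

By the Blaschke--Santal\'o inequality, $\PP$ is largest for ellipsoids; see
\cite{FMZ} for a survey. Meyer and Reisner \cite{MR2} showed that among polygons
with at most $m$ vertices it is largest for the affinely regular $m$-gons, and
B\"or\"oczky and Makai \cite{BM} gave another proof. The general result is due
to Alexander, Fradelizi and Zvavitch \cite{AFZ}: among polytopes in $\RR^n$ with
at most $m$ vertices, maximizers exist, are simplicial, and have exactly $m$
vertices. An analogue for Lipschitz-free spaces appears in \cite{AFGZ}.

The proof in \cite{AFZ} uses two deformations. The number of vertices is found
by placing a flat pyramid on a facet and computing the piece that the polar
loses. Simpliciality is obtained by pushing each vertex outwards and summing
the resulting inequalities over the vertex--facet incidences. Both steps rest on
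a stability estimate of Kim and Reisner \cite{KiR}, which says that ignoring the
motion of the Santal\'o point causes an error of second order.

The purpose of this note is to give a simpler proof. One application of Jensen's
inequality, valid for all centers of polarity at once, replaces the stability
estimate. It shows that when the points spanning a maximizer are moved, the
volume of their convex hull is touched from above by a differentiable function.
But this volume has a convex corner as soon as $n+1$ of the points lie in one
facet. This excludes non-simplicial facets and spare points at the same time.

The ingredients have precedents. The Jensen step is the usual tangent inequality
for the logarithm of a Laplace transform. A centered measure removes the center
of polarity in a similar way in the classical deduction of the
Blaschke--Santal\'o inequality from the affine isoperimetric inequality
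\cite[Section 3]{FMZ}. The convexity of the volume in a moving point goes back
to Rogers and Shephard \cite{RS}. Its corner at a non-simplicial polytope is
noted by Ivanov \cite[Section 5]{I}. The same corner, detected by comparing two
triangulations, is behind the proof by G.~Horv\'ath and L\'angi
\cite[Lemma 1]{HL} that the largest polytopes inscribed in a sphere are
simplicial.

Sections \ref{sec:tools} and \ref{sec:main} contain the whole proof of the main
result, Theorem \ref{th:main}. The last two sections apply the method to the two
explicit cases treated in \cite{AFZ}: polygons in Section \ref{sec:plane}, and
polytopes with $n+2$ vertices in Section \ref{sec:n+2}.

\section{Main tools}\label{sec:tools}

Let $K$ be a convex body and $z\in\inte(K)$. The set where
$h_K(y)-\langle z,y\rangle\le r$ has volume $r^n|K^z|$, which gives the
classical formula
\begin{equation}\label{eq:laplace}
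\int_{\RR^n}e^{\langle z,y\rangle-h_K(y)}\,dy
=\int_0^\infty e^{-r}r^n|K^z|\,dr=n!\,|K^z|.
\end{equation}
Thus, with $s=s(K)$,
$$
d\mu_K(y)=\frac{e^{\langle s,y\rangle-h_K(y)}}{n!\,|K^{s}|}\,dy
$$
is a probability measure. The first integrand in \eqref{eq:laplace} decays
exponentially in $y$, uniformly for $z$ near $s$. So $\mu_K$ has a finite first
moment, and differentiating \eqref{eq:laplace} at the minimum point $z=s$ gives
\begin{equation}\label{eq:centered}
\int y\,d\mu_K(y)=0.
\end{equation}

\begin{lemma}\label{lem:jensen}
If $K,L\subset\RR^n$ are convex bodies and $\PP(L)\le\PP(K)$, then
$$
|L|\le|K|\exp\int(h_L-h_K)\,d\mu_K.
$$
\end{lemma}

\begin{proof}
For every $z\in\inte(L)$, by \eqref{eq:laplace}, Jensen's inequality and
\eqref{eq:centered},
$$
\frac{|L^z|}{|K^s|}=\int e^{\langle z-s,y\rangle+h_K(y)-h_L(y)}\,d\mu_K(y)
\ge\exp\int(h_K-h_L)\,d\mu_K.
$$
For $z=s(L)$ the left side is at most $|K|/|L|$.
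\end{proof}

\begin{lemma}\label{lem:tangent}
Let $K=\conv(x_1,\dots,x_m)$ be a convex body, where the points $x_i$ are
distinct but need not be vertices. Let $v_1,\dots,v_m\in\RR^n$ and
$K_t=\conv(x_1+tv_1,\dots,x_m+tv_m)$. If $\PP(K_t)\le\PP(K)$ for all small
$|t|$, then
$$
|K_t|\le|K|\,\big(1+Dt+o(t)\big)\qquad\text{as $t\to0$ from either side,}
$$
where
$$
D=\sum_{i=1}^m\int_{N_i}\langle v_i,y\rangle\,d\mu_K(y),\qquad
N_i=\{y:\langle x_i,y\rangle>\langle x_j,y\rangle\text{ for all }j\ne i\}.
$$
In particular, if $t\mapsto|K_t|$ has a derivative at $0$, this derivative is
$|K|D$.
\end{lemma}

\begin{proof}
The sets $N_i$ are disjoint and cover $\RR^n$ up to finitely many hyperplanes.
The quotient $(h_{K_t}(y)-h_K(y))/t$ is bounded in absolute value by
$|y|\max_i|v_i|$, and for $y\in N_i$ it equals $\langle v_i,y\rangle$ once $|t|$
is small. By dominated convergence, $\int(h_{K_t}-h_K)\,d\mu_K=Dt+o(t)$. Now
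apply Lemma \ref{lem:jensen} to $L=K_t$.
\end{proof}

The value of $D$ plays no role in the proof of the main theorem.

\section{The structure of polytopes of maximal volume product}\label{sec:main}

\begin{definition}
For $m\ge n+1$, let $\PPP^n_m$ be the class of $n$-dimensional polytopes in
$\RR^n$ with at most $m$ vertices, and let $M^n_m=\sup\{\PP(K):K\in\PPP^n_m\}$.
A maximizer in $\PPP^n_m$ is a polytope $K\in\PPP^n_m$ with $\PP(K)=M^n_m$.
\end{definition}

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{AFZ}}]\label{th:main}
Let $n\ge2$ and $m\ge n+1$. Then $\PPP^n_m$ contains a maximizer. Every
maximizer is simplicial and has exactly $m$ vertices. Moreover,
$M^n_m<M^n_{m+1}$.
\end{theorem}

\begin{proof}
Existence follows from the usual compactness argument. Take $L_j\in\PPP^n_m$
with $\PP(L_j)\to M^n_m$. By John's theorem and affine invariance we may suppose
that $B_2^n\subset L_j\subset nB_2^n$, where $B_2^n$ is the unit ball. Write
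each $L_j$ as the convex hull of $m$ points, and pass to a subsequence along
which these points converge. Their limits span some $L\in\PPP^n_m$. If $s=s(L)$
and $0<\varepsilon<1$, then
$(1-\varepsilon)(L-s)\subset L_j-s\subset(1+\varepsilon)(L-s)$ for large $j$, so
$\PP(L_j)\le\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^n\PP(L)$. Hence $L$ is
a maximizer.

Now let $K$ be any maximizer. Complete its vertex set, if necessary, to a set
$X$ of exactly $m$ boundary points of $K$. We claim that
\begin{center}
\emph{no facet of $K$ contains more than $n$ points of $X$.}
\end{center}

Suppose that a facet $F$, with outer unit normal $u$, contains more. Choose $n$
affinely independent vertices of $F$, and let $x$ be another point of
$X\cap F$. The polytope $Q=\conv(X\setminus\{x\})$ contains these $n$ vertices
and a vertex of $K$ outside $F$. So $Q$ is $n$-dimensional, and $G_0=Q\cap F$ is
a facet of $Q$ whose hyperplane contains $x$. Put
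$$
K_t=\conv(Q,x+tu)\in\PPP^n_m,\qquad t\in\RR,
$$
so that $K_0=K$. The polytope $K_t$ is the union, with disjoint interiors, of
$Q$ and the pyramids with apex $x+tu$ over the facets of $Q$ visible from that
point. Therefore
\begin{equation}\label{eq:pyramids}
|K_t|=|Q|+\frac1n\sum_G|G|\,\big(\langle x+tu,u_G\rangle-h_Q(u_G)\big)_+,
\end{equation}
where $G$ runs over the facets of $Q$ and $u_G$ is the outer unit normal of $G$.
Every term of the sum is convex in $t$, and the term of $G_0$ is $|G_0|\,t_+$.
Thus, for $t>0$,
$$
|K_t|+|K_{-t}|\ge2|K|+\frac{|G_0|}{n}\,t.
$$
On the other hand, Lemma \ref{lem:tangent} gives
$|K_t|+|K_{-t}|\le2|K|+o(t)$. This contradiction proves the claim.

Every facet has at least $n$ vertices. By the claim it has exactly $n$, and it
contains no other point of $X$. So $K$ is simplicial, and since each point of
$X$ lies in some facet, all $m$ points of $X$ are vertices. Finally, applying
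this with $m+1$ in place of $m$ shows that $K$ is not a maximizer in
$\PPP^n_{m+1}$. Hence $M^n_m<M^n_{m+1}$.
\end{proof}

\noindent{\bf Remarks:}

\noindent 1) The statements in \cite{AFZ} formally allow $n=1$. In that
dimension every convex body is a segment and has volume product $4$. Existence
and simpliciality are then trivial, while the other two assertions require
$n\ge2$.

\smallskip
\noindent 2) The argument also covers origin-symmetric polytopes with at most
$m$ vertices, for even $m\ge2n$. Take $X=-X$, $Q=\conv(X\setminus\{\pm x\})$ and
$K_t=\conv(Q,\pm(x+tu))$. The only change is a factor $2$ in front of the sum in
\eqref{eq:pyramids}.

\section{Maximizers in $\RR^2$}\label{sec:plane}

As in \cite{AFZ}, we derive a linear recurrence for the vertices from a first
order condition. There the polar polygon is varied as well, in order to show
that the coefficient of the recurrence is constant. That step turns out to be
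unnecessary.

\begin{theorem}[\cite{MR2}]\label{th:plane}
If $m\ge3$ and $K\in\PPP^2_m$, then $\PP(K)\le m^2\sin^2(\pi/m)$. Equality holds
exactly for the affine images of the regular $m$-gon.
\end{theorem}

\begin{proof}
The bound is the volume product of the regular $m$-gon, so it suffices to show
that a maximizer $K$ is an affinely regular $m$-gon. Assume $s(K)=0$. By Theorem
\ref{th:main}, $K$ has $m$ vertices $x_i$, which we index counterclockwise
modulo $m$. Define $y_i$ by $\langle x_i,y_i\rangle=\langle x_{i+1},y_i\rangle=1$,
and put $a_i=\det(x_i,x_{i+1})>0$ and $b_i=\det(y_{i-1},y_i)>0$. Testing on
$v=x_i$ and $v=x_{i+1}$ shows that
\begin{equation}\label{eq:edge}
a_i\langle v,y_i\rangle=\det(v,x_{i+1}-x_i)\qquad\text{for all }v\in\RR^2.
\end{equation}

Move $x_i$ alone, with velocity $v$. The area changes at the rate
$$
\tfrac12\det(v,x_{i+1}-x_{i-1})=\tfrac12\langle v,a_{i-1}y_{i-1}+a_iy_i\rangle.
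$$
The cone $N_i$ consists of the points $\alpha y_{i-1}+\beta y_i$ with
$\alpha,\beta>0$, and $h_K=\alpha+\beta$ there. Hence
$\int_{N_i}y\,d\mu_K=b_i(y_{i-1}+y_i)/(2|K^\circ|)$. Since $v$ is arbitrary,
Lemma \ref{lem:tangent} gives
$$
a_{i-1}=a_i=\frac{|K|}{|K^\circ|}\,b_i .
$$
So $a_i=a$ and $b_i=b$ are both independent of $i$. By \eqref{eq:edge}, $ay_i$
is the vector $x_{i+1}-x_i$ rotated through $-\pi/2$, and so
$$
a^2b=\det(x_i-x_{i-1},x_{i+1}-x_i)=2a-\det(x_{i-1},x_{i+1}).
$$
Cramer's rule now gives $x_{i-1}+x_{i+1}=(2-ab)x_i$ for all $i$.

Consequently the linear map $T$ with $Tx_0=x_1$ and $Tx_1=x_2$ satisfies
$Tx_i=x_{i+1}$ for all $i$. Then $T^m$ is the identity, and $T$ preserves the
scalar product $\sum_{k=1}^m\langle T^kx,T^ky\rangle$. For this scalar product
$K$ is inscribed in a circle and has equal sides, so it is regular.
\end{proof}

\section{Polytopes with $n+2$ vertices in $\RR^n$}\label{sec:n+2}

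This case is deduced in \cite{AFZ} from the theorem of Meyer and Reisner on
shadow systems \cite{MR1}. We use instead Lemma \ref{lem:tangent}, a standard
sign-change argument, and Pr\'ekopa's theorem \cite{Pr}: if $f(r,w)$ is
log-concave, then so is $r\mapsto\int f(r,w)\,dw$. The Radon partition and the
final evaluation follow \cite{AFZ}.

\begin{theorem}[{\cite[Theorem 5.3]{AFZ}}]\label{th:n+2}
Let $n\ge2$, $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. Every
$K\in\PPP^n_{n+2}$ satisfies
$$
\PP(K)\le\frac{(p+1)^{p+1}(q+1)^{q+1}}{n!\,p!\,q!}.
$$
Equality holds exactly when $K$ is the convex hull of a $p$-simplex and a
$q$-simplex which span complementary affine subspaces and have the same
centroid.
\end{theorem}

The condition on the centroids is implicit in the notation of \cite{AFZ}.

\begin{proof}
Let $K$ be a maximizer. By Theorem \ref{th:main} it has vertices
$x_1,\dots,x_{n+2}$, and no $n+1$ of them lie in a hyperplane, since they would
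form a facet. So in a nontrivial relation $\sum\lambda_ix_i=0$ with
$\sum\lambda_i=0$, no coefficient vanishes. Each sign occurs at least twice,
because the $x_i$ are vertices. We show that coefficients of the same sign are
equal.

Suppose instead that $\lambda_1>\lambda_2>0$. The point
$(\lambda_1x_1+\lambda_2x_2)/(\lambda_1+\lambda_2)$ lies in the hyperplane
through the other vertices. After an affine map we may therefore assume that
$x_1=e_n/\lambda_1$, that $x_2=-e_n/\lambda_2$, and that $x_3,\dots,x_{n+2}$
affinely span $\RR^{n-1}=e_n^\perp$. Then $K$ is a union of two pyramids over
$B=\conv(0,x_3,\dots,x_{n+2})$. Moving both $x_1$ and $x_2$ slightly, with
velocity $e_n$, preserves the volume. By Lemma \ref{lem:tangent} and
\eqref{eq:centered},
\begin{equation}\label{eq:two}
\int_{N_1\cup N_2}\langle e_n,y\rangle\,d\mu_K
=\int_{\RR^n}\langle e_n,y\rangle\,d\mu_K=0.
\end{equation}
Write $s(K)=(z,c)$, so that $z$ is interior to $B$ in $\RR^{n-1}$. Let
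$A=\{w\in\RR^{n-1}:h_B(w)\le1\}$, and for $r>0$ put
$$
g(r)=e^{-r}\int_{rA}e^{\langle z,w\rangle}dw,\qquad
G(r)=\int_r^\infty g=\int_{\RR^{n-1}}e^{\langle z,w\rangle-\max(h_B(w),r)}dw.
$$
For $y=(w,\lambda_1r)$ or $y=(w,-\lambda_2r)$ we have $h_K(y)=\max(h_B(w),r)$,
and $y\in N_1\cup N_2$ exactly when $h_B(w)<r$. Thus \eqref{eq:two} reads
$$
\int_0^\infty\kappa g=\int_0^\infty\kappa G=0,\qquad\text{where}\quad
\kappa(r)=r\big(\lambda_1^2e^{c\lambda_1r}-\lambda_2^2e^{-c\lambda_2r}\big).
$$
The function $\kappa$ has at most one positive zero, so it must change sign at
exactly one point $r_0>0$. By Pr\'ekopa's theorem $g$ is log-concave, and hence
$G(r)/g(r)=\int_0^\infty g(r+t)/g(r)\,dt$ is nonincreasing. With
$\beta=G(r_0)/g(r_0)$, the continuous function $\kappa\,(G-\beta g)$ has
constant sign and integral zero. So $G=\beta g=-\beta G'$, and $g$ is an
exponential function.

To see that this is impossible, let $w_0$ maximize $\langle z,\cdot\rangle$ on
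the polyhedron $A$, where this functional is at most $1$. Then
$$
e^{r-r\langle z,w_0\rangle}g(r)=\int_{r(A-w_0)}e^{\langle z,w\rangle}dw
=r^{n-1}\int_{A-w_0}e^{r\langle z,w\rangle}dw
$$
is exponential, nondecreasing, and $O(r^{n-1})$ as $r\to\infty$. It is therefore
constant, and the nested convex sets $r(A-w_0)$ all coincide. Each $x_j$ with
$j\ge3$ is a nonzero vertex of $B$, so $\langle x_j,w\rangle=h_B(w)=1$ for some
$w$. Both $w_0$ and $2w-w_0$ lie in $A$, which forces
$\langle x_j,w_0\rangle=1$. This contradicts the fact that these $x_j$ affinely
span $\RR^{n-1}$.

Splitting the vertices by the sign of $\lambda_i$, we get $K=\conv(L,M)$, where
$L$ and $M$ are simplices of dimensions $k$ and $n-k$, with $1\le k\le n-1$,
which lie in complementary subspaces and have the same centroid. We may take
them regular, orthogonal and centered at $0$. Then $s(K)=0$ by symmetry,
$|K|=|L||M|/\binom nk$, and $K^\circ=L^\circ\times M^\circ$, the polars of $L$
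and $M$ being taken in their linear spans. A $k$-simplex has volume product
$(k+1)^{k+1}/(k!)^2$, so
$$
\PP(K)=\frac{c_k\,c_{n-k}}{n!},\qquad c_k=\frac{(k+1)^{k+1}}{k!}.
$$
The ratios $c_k/c_{k-1}=(1+1/k)^{k+1}$ decrease strictly. Hence $c_kc_{n-k}$ is
largest exactly when $\{k,n-k\}=\{p,q\}$.
\end{proof}

\end{document}
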